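\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}

\title{Markov Chain Variance Estimation:\\ The Minimax Rate and a Recursive Estimator that Attains It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how accurately the asymptotic variance of a function $|f|\le1$ of a Markov chain can be estimated from one trajectory of length $n$. For chains with at most $S$ states and mixing time at most $\tau$, we prove that the minimax mean-squared error (MSE) is
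\[
\tau^2\min\Big\{1,\ \frac{\tau}{n}\min\Big\{1+\frac{S\tau}{n},\ \log\Big(e+\frac n\tau\Big)\Big\}\Big\}
\]
up to universal constants, for all $n\ge1$, $S\ge2$ and $\tau\ge1$. In particular, the MSE is of order $\tau^3/n$ once $n\ge S\tau$, whatever the stationary distribution, while a logarithmic loss is unavoidable on much larger state spaces.

The rate is attained by a single recursive estimator, which uses $O(1)$ amortized computation per step and knows neither the mixing time nor the run length. This improves the finite sample bound of Agrawal, Prashanth and Maguluri, and answers their question about lower bounds, with mixing measured by the mixing time. The estimator moves the weight of an eligibility trace between visits to the same state. The lower bound hides a shift register in the labels of the states.
\end{abstract}

\section{Introduction}
Let $X_0,X_1,\dots$ be an irreducible and aperiodic Markov chain on $S$ states, with transition matrix $P$ and stationary distribution $\pi$. Let $f$ take values in $[-1,1]$ and have stationary mean $\bar f$. Then
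\[
\frac1{\sqrt n}\sum_{k=0}^{n-1}\big(f(X_k)-\bar f\big)\ \Rightarrow\ N(0,\kappa),
\]
and $\kappa=\kappa(f)$ is called the asymptotic variance. It sets the width of error bars in Markov chain Monte Carlo, and it serves as a measure of risk in average reward reinforcement learning (RL). In both cases it has to be estimated from the trajectory.

Agrawal, Prashanth and Maguluri \cite[Theorem 2.1]{APM} gave a recursive estimator of $\kappa$, based on linear stochastic approximation (SA), with a finite sample $O(1/n)$ bound on its MSE. The $1/n$ term of their bound is at least of order
\begin{equation}\label{eq:APM}
\frac{1+\|V^*\|_2^2}{\Delta_1^4\,n},\qquad \Delta_1:=\min\big\{v^T\operatorname{diag}(\pi)(I-P)v:\ \|v\|_2=1,\ v^T\ind=0\big\},
\end{equation}
where $V^*$ solves the Poisson equation. Their step sizes depend on $\Delta_1$. Every chain has $\Delta_1\le1/(S-1)$ (Appendix~\ref{app:compare}), so \eqref{eq:APM} is at least $(S-1)^4/n$, even for independent samples. Lag window estimators have bounds that are free of $S$, but they lose a power of $\log n$. The authors of \cite{APM} ask for lower bounds in terms of the size and the mixing of the chain, and for estimators with better dependence on these parameters.

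We determine the optimal dependence on all three parameters. It is given by
\begin{equation}\label{eq:rho}
\rho(n,S,\tau):=\tau^2\min\Big\{1,\ \frac{\tau}{n}\min\Big\{1+\frac{S\tau}{n},\ \log\Big(e+\frac n\tau\Big)\Big\}\Big\}.
\end{equation}
When the effective sample size $z=n/\tau$ is at least $2$, there are three regimes:
\[
\rho\asymp\frac{\tau^3}{n}\ \text{ if } S\le z,\qquad
\rho\asymp\frac{S\tau^4}{n^2}\ \text{ if } z\le S\le z\log z,\qquad
\rho\asymp\frac{\tau^3\log z}{n}\ \text{ if } S\ge z\log z .
\]

\subsection{Contributions}
\begin{enumerate}
\item We construct a recursive estimator whose MSE is $O(\rho(n,S,\tmix))$ at every time $n$ and from every initial distribution, where $\tmix$ is the mixing time (Theorem~\ref{th:main}). Its only input is $S$. We assume neither reversibility nor a lower bound on $\pi$.

\item We prove a matching lower bound for every $(n,S,\tau)$ (Theorem~\ref{th:lower}). It holds for all estimators, including those that are given $\tau$ and the whole function $f$. Thus recursion and adaptation to the mixing time cost only a constant factor.

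\item In the parametrization of \cite{APM}, we obtain the bound $O(\log(2S)/(\Delta_1^3n))$ without knowledge of $\Delta_1$ (Corollary~\ref{cor:compare}). On every chain, this is smaller than \eqref{eq:APM} by a factor of order at least $S/\log(2S)$.
\end{enumerate}

The estimator stores $O(S\log n\log\log n)$ numbers, compared with $O(S)$ in \cite{APM}. Our constants are universal, but we have not tried to make them small.

\subsection{Related Literature}
Table~\ref{table} lists the closest finite sample bounds that we know. The first two hold on general state spaces.

\begin{table}[ht]
\centering
\caption{Finite sample bounds for $|f|\le1$ and mixing time $\tau$, up to constants}\label{table}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\toprule
Estimator & MSE & Tuned using\\
\midrule
Overlapping batch means \cite{MNS} & $\tau^6/n+\tau^4/\sqrt n$ & $n$\\
Truncated lag window \cite{GP} & $\tau^3\log^2(n)/n$ & $n$, $\tau$\\
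Linear SA \cite{APM} & $(1+\|V^*\|_2^2)/(\Delta_1^4n)$ or more & $\Delta_1$\\
\midrule
This work (upper and lower bound) & $\rho(n,S,\tau)$ & $S$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph*{Batch means and lag windows}
For a fixed chain, batch means have MSE of order $n^{-2/3}$ \cite{FJ}, and recursive versions are available \cite{Wu,LC}. Moulines, Naumov and Samsonov \cite{MNS} give bounds that are explicit in the mixing time; the table takes batch size $\sqrt n$. Flat-top windows \cite{PR} and jackknifed batch means \cite{Dingec} reach $O(\log n/n)$, which is the classical rate for analytic spectral densities \cite{Efromovich}. The second row of the table follows from the bias and concentration bounds of Gyori and Paulin \cite{GP}, with truncation lag of order $\tau\log n$. All of these methods use only the values $f(X_k)$. Lower bounds for spectral estimation do not cover an estimator that also sees when a state is repeated.

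\paragraph*{Regenerative and plug-in estimators}
These estimators do use the states, and they satisfy central limit theorems at rate $\sqrt n$ \cite{GI,TL}. Rearranging a path at repeated states is a known way to reduce variance \cite{CN}; see \cite{BT} for a recent analysis of conditioning on transition counts. These results concern a fixed chain. Our bounds also cover trajectories on which most states are never visited.

\paragraph*{Techniques}
Several ideas used below come from other settings. Storing averages of an eligibility trace in a table indexed by states is the idea behind expected eligibility traces \cite{vH}. The geometric allocation of samples to levels follows multilevel Monte Carlo \cite{Giles}, and the adaptation step is a form of Lepski's method \cite{Lepski}. The lower bound uses two fuzzy hypotheses \cite[Section 2.7.4]{Tsybakov}. Its comparison of a posterior with a Markov model on a tree is modelled on the treatment of sparse block models by Mossel, Neeman and Sly \cite{MNSly}.

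\subsection{Setup and Asymptotic Variance}
We write $a\lesssim b$ if $a\le cb$ for a universal constant $c$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Let $\pi(g):=\sum_x\pi(x)g(x)$. An estimator at time $n$ observes $(X_k,f(X_k))$ for $0\le k<n$. Define
\[
d(t):=\max_x\|P^t(x,\cdot)-\pi\|_{\rm TV},\qquad \tmix:=\min\{t\ge1:d(t)\le1/4\}.
\]
By submultiplicativity \cite[Sections 4.4--4.5]{LP},
\begin{equation}\label{eq:mix}
d(t)\le\max_{x,y}\|P^t(x,\cdot)-P^t(y,\cdot)\|_{\rm TV}\le2^{-\lfloor t/\tmix\rfloor}.
\end{equation}
Hence $\sum_{t\ge0}\|P^tf-\bar f\|_\infty\le4\tmix$. The function $V:=\sum_{t\ge0}(P^tf-\bar f)$ solves the Poisson equation $V-PV=f-\bar f$, and satisfies $\pi(V)=0$ and $\|V\|_\infty\le4\tmix$. By \cite[Proposition 1.1]{APM},
\begin{equation}\label{eq:kappa}
\kappa=2\theta-\Var_\pi(f),\qquad\text{where }\theta:=\pi(fV).
\end{equation}
In particular, $0\le\kappa\le8\tmix$. Expanding the square and conditioning on the earlier time gives, for every initial state,
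\begin{equation}\label{eq:sum}
\E\Big(\sum_{k<r}\big(f(X_k)-\bar f\big)\Big)^2\le16\,r\,\tmix .
\end{equation}
So $\bar f$ and $\Var_\pi(f)$ are easy to estimate, and the difficulty lies in $\theta$. Further consequences of \eqref{eq:mix} are collected in Lemma~\ref{lem:mix}.

\subsection{Eligibility Traces: An Overview}\label{sec:overview}
Fix an integer $\tau\ge\tmix$. A \emph{segment of length $r$} is a stretch of $r\tau$ transitions. Let $Y_1,\dots,Y_{r+1}$ be its states at spacing $\tau$, and let $F_t$ be the sum of $f$ over the $\tau$ consecutive states that begin with $Y_t$. Put $\eta_t:=F_t-\tau\bar f+V(Y_{t+1})-V(Y_t)$. By the Poisson equation and \eqref{eq:sum},
\begin{equation}\label{eq:eta}
\E[\eta_t\mid\text{path up to }Y_t]=0,\qquad \E[\eta_t^2\mid\text{path up to }Y_t]\lesssim\tau\tmix .
\end{equation}
A \emph{trace} is an adapted sequence $e_t$ with $e_0=e_r=0$. Summation by parts gives
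\begin{equation}\label{eq:parts}
\sum_{t=1}^re_t(F_t-\tau\bar f)=\sum_{t=1}^r(e_t-e_{t-1})V(Y_t)+\sum_{t=1}^re_t\eta_t .
\end{equation}
Thus adding weight $w$ to the trace at state $x$ contributes $wV(x)$, and the noise has variance $O(\tau\tmix\sum_t\E e_t^2)$.

Informally, we estimate $\theta$ by adding the weight $(f(Y_t)-\bar f)/N$ at each of $N\asymp n/\tau$ times. A weight can be dropped with negligible bias only after about $\log N$ steps. Holding it for that long gives $\sum_t\E e_t^2\approx\log(N)/N$, which is the usual logarithmic loss. However, \eqref{eq:parts} also lets us move weight between two visits to the same state. The chain meets a state that occurs elsewhere in the data about once in every $1+S/N$ steps, or more often. On this time scale each weight can be spread over many other visits, where weights of opposite sign cancel. We repeat this operation so that the squared weights decay geometrically.

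A recursive algorithm does not know which states will be visited later. Ours removes weight according to the visit counts of an earlier segment, and restores it at the actual later visits. The two amounts agree in expectation, which is enough.

\section{Variance Estimation: Known Bound on the Mixing Time}
In this section the run length $n$ and an integer $\tau\ge\tmix$ are given. Section~\ref{sec:adapt} removes both inputs.

\subsection{The Algorithm}

\paragraph*{Parameters}
Let $\ell$ be the universal integer fixed in Lemma~\ref{lem:energy}, and let $N_*$ be a large constant depending only on $\ell$. Let $N$ be the largest power of two with $40N\tau\le n$. If there is none, or if $N<N_*$, the output is $0$. Otherwise set
\[
L:=\big\lceil\min\{1+S/N,\ \log_2N\}\big\rceil,\quad N_j:=2^{-j}N,\quad m_j:=4^j\ell L,\quad k_j:=2^j\ell L,\quad \Lambda_j:=1+S/N_j,
\]
and $J:=\min\{j\ge0:m_j\ge\log_2N\}$. We have $2^J\le m_J\le4\ell\log_2N$. If $J\ge1$, then $L<\log_2N$, so $L\ge1+S/N$ and $\Lambda_j\le2^jL$. Hence, for $N_*$ large enough,
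\begin{equation}\label{eq:params}
N_J\ge\max\{\sqrt N,3m_J\},\qquad\text{and}\qquad \Lambda_j\le2k_{j-1}/\ell,\quad N_j\ge\ell\Lambda_j^6\quad\text{for }1\le j\le J.
\end{equation}

\paragraph*{Segments}
The algorithm first reads seven \emph{auxiliary segments} of length $N_j$ for each level $j=0,\dots,J$. It then reads \emph{carriers} $0,\dots,J$ in this order, where carrier $j$ is a segment of length $2N_j$. Before each segment with index $j$, it skips $N_j\tau$ transitions. This takes fewer than $34N\tau$ transitions in all.

Let $C_j^{(r)}(x)$ be the number of $t\le N_j$ with $Y_t=x$ in the $r$th auxiliary segment of level $j$, and put $C_j:=C_j^{(7)}$. Let $\hat f$ and $\hat v$ be the empirical mean and variance of $f$ over all states of the first auxiliary segment of level $0$.

\paragraph*{Transfer weights}
For $1\le j\le J$, define
\begin{equation}\label{eq:omega}
w_j(x):=\frac1{1+\sum_{r=1}^4C_j^{(r)}(x)},\qquad
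\hat q_j:=\max\Big\{\frac1{N_j}\sum_xw_j(x)C^{(5)}_j(x)C^{(6)}_j(x),\ \frac1{4\Lambda_j}\Big\},\qquad
\omega_j:=\frac{w_j}{\hat q_j}.
\end{equation}
The factor $w_j$ prevents frequent states from dominating the transfers. The normalization makes $\pi(\omega_jC_j)$ close to $1$.

\paragraph*{Estimating $\theta$}
Algorithm~\ref{alg} runs the levels $j\ge i$ on carrier $i$. At level $j$, the times $t=1,2,\dots$ are divided into \emph{cells} of length $m_j$. The multiples of $2^j$ are \emph{checkpoints}, so a cell has $k_j$ of them. The register $A_j$ collects incoming weight during a cell, and its content becomes the \emph{opening weight} $W_j$ of the next cell. At each checkpoint, a share $W_j/k_j$ is recorded in a table $g_{j+1}$, which is read later on carrier $j+1$. The \emph{balance} $B_j$ is reduced accordingly. What remains at the end of the cell passes to level $j+1$, or is dropped if $j=J$.

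\begin{algorithm2e}[ht]
\DontPrintSemicolon
\caption{Estimating $\kappa$ given $n$, $S$ and $\tau$}\label{alg}
Read the auxiliary segments to obtain $\hat f$, $\hat v$, the counts $C_j$ and the weights $\omega_j$.\;
\textbf{Initialization:} $\hat\theta=0$, $g_0=f/N$, and $g_1=\dots=g_J=0$.\;
\For{carrier $i\leftarrow0$ \KwTo $J$}{
 $\bar g_i\leftarrow N_i^{-1}\sum_xC_i(x)g_i(x)$; \quad $A_j,B_j,W_j\leftarrow0$ for all $j$\;
 \For{$t\leftarrow1$ \KwTo $2N_i$}{
  \lIf{$t\le N_i$}{$A_i\leftarrow A_i+g_i(Y_t)-\bar g_i$}
  \For{$j\leftarrow i$ \KwTo $J$, as long as $2^j$ divides $t$,}{
   \If{$j<J$}{
    $g_{j+1}(Y_t)\leftarrow g_{j+1}(Y_t)+\omega_{j+1}(Y_t)\,W_j/k_j$\;
    $B_j\leftarrow B_j-C_{j+1}(Y_t)\,\omega_{j+1}(Y_t)\,W_j/k_j$\;
   }
   \If{$m_j$ divides $t$}{
    \lIf{$j<J$}{$A_{j+1}\leftarrow A_{j+1}+B_j$}
    $W_j\leftarrow A_j$; \quad $B_j\leftarrow A_j$; \quad $A_j\leftarrow0$\;
   }
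  }
  $e_{i,t}\leftarrow\sum_j(A_j+B_j)$; \quad $\hat\theta\leftarrow\hat\theta+e_{i,t}\,(F_t-\tau\hat f)$\;
 }
}
\KwOut{$\hat\kappa$, the projection of $2\hat\theta-\hat v$ onto $[0,8\tau]$.}
\end{algorithm2e}

\begin{remark}[Cost]\label{rem:cost}
The algorithm makes one pass and stores $O(S(J+1))=O(S\log\log n)$ numbers. The sum in $\hat q_j$ is accumulated along the sixth auxiliary segment, and $\bar g_0$ along the seventh. For $j<J$, the number $N_{j+1}\bar g_{j+1}$ is the total subtracted from $B_j$. The trace is updated whenever a register changes, and tables are initialized lazily. Level $j$ acts at a fraction $2^{-j}$ of the times. So, given running totals of $f$ and $f^2$, the algorithm makes $O(1)$ amortized operations per $\tau$ steps of the chain.
\end{remark}

\subsection{Convergence Rates}
\begin{theorem}\label{th:known}
For every chain with at most $S$ states, every initial distribution, and every $\tau\ge\tmix$, the output of Algorithm~\ref{alg} satisfies
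\[
\E(\hat\kappa-\kappa)^2\lesssim\frac{\tmix}{\tau}\,\rho(n,S,\tau).
\]
\end{theorem}
The factor $\tmix/\tau$ is what makes adaptation possible in Section~\ref{sec:adapt}.

\subsection{Proof of Theorem~\ref{th:known}}
If the algorithm stops because $n/\tau$ is too small, then $\rho\gtrsim\tau^2$, and the claim follows from $\kappa\le8\tmix$. Otherwise $\rho\asymp\tau^2L/N$, and we must bound the MSE by a multiple of $\tau\tmix L/N$. We do this in three steps.

\subsubsection{Step 1: Independent Segments}
By \eqref{eq:mix} and the Markov property, the joint law of the segments is within total variation distance
\[
8(J+1)\,2^{-N_J\lfloor\tau/\tmix\rfloor}\lesssim\frac{\tmix}{\tau N}
\]
of the law under which they are independent and stationary. Here we used $N_J\ge\sqrt N$. Since $|\hat\kappa-\kappa|\le8\tau$, changing the law changes the MSE by $O(\tau\tmix/N)$. In the rest of this proof and in Appendix~\ref{app:upper}, the segments are therefore independent and stationary.

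\subsubsection{Step 2: Geometric Decay across Levels}
Level $j$ is empty at most $2m_j$ steps after its last nonzero input, and $2\sum_jm_j\le3m_J\le N_i$. So all registers are zero at the end of carrier $i$, and a final incomplete cell has opening weight zero. From now on $g_j$ denotes the final table, which is complete before carrier $j$ begins. Define
\[
G_j:=N_j\,\E\,\pi(g_j^2),\qquad H_j:=\sum_{\text{cells of level }j}\E W^2,
\]
where $W$ is the opening weight of the cell and the sum runs over all carriers. Write $A_j(i,t)$ and $B_j(i,t)$ for the registers after step $t$ of carrier $i$.

\begin{lemma}\label{lem:energy}
If $\ell$ is a large enough universal constant, then for $0\le j\le J$,
\[
G_j+H_j\lesssim\frac{16^{-j}}N,\qquad \sum_{i,t}\E\big[A_j(i,t)^2+B_j(i,t)^2\big]\lesssim\frac{16^{-j}m_j}{N}.
\]
\end{lemma}
The proof is in Appendix~\ref{app:upper}. We now fix $\ell$. Since $m_j=4^j\ell L$, Minkowski's inequality over the levels gives
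\begin{equation}\label{eq:trace}
\sum_{i,t}\E e_{i,t}^2\lesssim L/N .
\end{equation}

\subsubsection{Step 3: Bounding the MSE}
The trace changes in three ways: by the inputs $g_i(Y_t)-\bar g_i$, by the subtractions at checkpoints, and by dropping a balance at level $J$. Multiplied by $V(Y_t)$ and summed, these amounts are, respectively,
\[
I_j:=\sum_{t\le N_j}\big(g_j(Y_t)-\bar g_j\big)V(Y_t),\qquad
O_j:=\sum_xC_j(x)g_j(x)V(x),\qquad
O_*:=\sum_{\text{cells of level }J}W\,V(Y_{\rm end}).
\]
Here $I_j$ is computed on carrier $j$, $O_j$ accounts for all subtractions at level $j-1$, and $Y_{\rm end}$ is the state at the last time of the cell. Put $\theta_j:=N_j\pi(g_jV)$, so that $\theta_0=\theta$. Applying \eqref{eq:parts} on each carrier,
\begin{equation}\label{eq:decomp}
\hat\theta-\theta=\sum_{i,t}e_{i,t}\eta_{i,t}+\tau(\bar f-\hat f)\sum_{i,t}e_{i,t}+\sum_{j=0}^J(I_j-\theta_j)-\sum_{j=1}^J(O_j-\theta_j)-O_* .
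\end{equation}
We bound the second moment of each term.

The trace $e_{i,t}$ depends only on the data up to the state $Y_t$ of carrier $i$. So the first term is a sum of martingale differences, and \eqref{eq:eta} and \eqref{eq:trace} give the bound $O(\tau\tmix L/N)$.

In the second term, $\hat f$ is independent of the trace, and $\E(\hat f-\bar f)^2\lesssim\tmix/(N\tau)$ by \eqref{eq:sum}. There are at most $4N$ pairs $(i,t)$. The Cauchy--Schwarz inequality and \eqref{eq:trace} again give $O(\tau\tmix L/N)$.

The table $g_j$ is independent of the segment that defines $C_j$, so Jensen's inequality gives $\E\bar g_j^2\le\E\pi(g_j^2)$. The pair $(g_j,\bar g_j)$ is independent of carrier $j$. Applying Lemma~\ref{lem:mix}(a) conditionally, to $g_jV$ and to $V$, we get
\[
\E(I_j-\theta_j)^2+\E(O_j-\theta_j)^2\lesssim\tmix^2G_j .
\]
By Lemma~\ref{lem:energy} and Minkowski's inequality, the third and fourth terms contribute $O(\tmix^2/N)$.

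In $O_*$, subtract from each $V(Y_{\rm end})$ its conditional mean given the data at the time when $W$ is set. The resulting martingale has second moment $O(\tmix^2H_J)$. Each conditional mean is at most $2\|V\|_\infty d(m_J\tau)\le8\tmix/N$ in absolute value, and there are at most $4N$ cells. So the remainder has second moment $O(\tmix^2H_J/N)$, and $\E O_*^2\lesssim\tmix^2/N$.

Altogether, $\E(\hat\theta-\theta)^2\lesssim\tau\tmix L/N$. Applying \eqref{eq:sum} to $f$ and $f^2$ gives $\E(\hat v-\Var_\pi f)^2\lesssim1/N$. The projection does not increase the error, so \eqref{eq:kappa} completes the proof.\qed

\section{Variance Estimation: Unknown Mixing Time}\label{sec:adapt}

\subsection{The Algorithm}
\paragraph*{Removing $\tau$}
Suppose first that $n$ is given. Take eleven consecutive parts of the trajectory, each of length $\lfloor n/11\rfloor$. For each power of two $\tau\le n$, run Algorithm~\ref{alg} on every part, and let $K_\tau$ be the median of the eleven outputs. Put $\rho_\tau:=\rho(n,S,\tau)$. Starting from $0$, project successively onto the intervals
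\[
\big[K_\tau-\sqrt{\rho_\tau},\ K_\tau+\sqrt{\rho_\tau}\,\big],\qquad\tau=1,2,4,\dots,
\]
and return the result.

\paragraph*{Removing $n$}
Apply this procedure afresh to each epoch $\{2^r,\dots,2^{r+1}-1\}$, $r\ge0$. Let $\kappa_n$ be the output of the last epoch completed by time $n$, and put $\kappa_1:=0$.

\medskip
By Remark~\ref{rem:cost}, the run with parameter $\tau$ costs $O(1/\tau)$ per step. Summing over $\tau$, the estimator $\kappa_n$ makes $O(1)$ amortized operations per step. It stores $O(S\log n\log\log n)$ numbers.

\subsection{Convergence Rates}
\begin{theorem}\label{th:main}
For every irreducible and aperiodic chain with at most $S$ states, every $|f|\le1$, every initial distribution and every $n\ge1$,
\[
\E(\kappa_n-\kappa)^2\lesssim\rho(n,S,\tmix).
\]
\end{theorem}
The proof is in Appendix~\ref{app:main}. A nearly periodic chain can have large $\tmix$ while $\Delta_1$ is of order one. To compare with \eqref{eq:APM} on all chains, we first make the path lazy, by repeating each observation an independent geometric number of times with mean $2$. This produces a trajectory of $(I+P)/2$. Let $\kappa_n'$ and $v_n'$ be our estimator and the empirical variance of $f$ after $n$ steps of the lazy path. They use at most $n$ original observations.

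\begin{corollary}\label{cor:compare}
For a chain with $S\ge2$ states, the estimator $\tilde\kappa_n:=(\kappa_n'-v_n')/2$ satisfies
\[
\E(\tilde\kappa_n-\kappa)^2\lesssim\frac{1}{\Delta_1^3\,n}\min\Big\{\log(2S),\ 1+\frac{S}{\Delta_1n}\Big\}\qquad\text{for all }n\ge1.
\]
\end{corollary}
The proof is in Appendix~\ref{app:compare}.

\begin{remark}[Vector valued functions and RL]
The asymptotic covariance of $f$ and $f'$ equals $\kappa(\frac{f+f'}2)-\kappa(\frac{f-f'}2)$, so Theorem~\ref{th:main} applies to each entry of a covariance matrix. Next, consider a stationary policy in a decision process with $S$ states, $A$ actions and rewards in $[-1,1]$, whose state chain is irreducible and aperiodic with mixing time $\tau$. The chain of state--action pairs mixes in at most $\tau+1$ steps. So the asymptotic variance of the reward is estimated with MSE $O(\rho(n,SA,\tau))$.
\end{remark}

\section{Variance Estimation: Lower Bound}

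\subsection{Minimax Rate}
Let $\mathcal C(S,\tau)$ be the set of pairs $(P,f)$ such that $P$ is irreducible and aperiodic on at most $S$ states, $\tmix\le\tau$, and $|f|\le1$.

\begin{theorem}\label{th:lower}
Let $n\ge1$, $S\ge2$ and $\tau\ge1$ be integers. Every estimator $\hat\kappa=\hat\kappa(f,X_0,\dots,X_{n-1})$, possibly randomized, satisfies
\[
\sup_{(P,f)\in\mathcal C(S,\tau)}\E_{X_0\sim\pi}(\hat\kappa-\kappa)^2\gtrsim\rho(n,S,\tau).
\]
\end{theorem}

Theorems~\ref{th:main} and~\ref{th:lower} together determine the sample complexity.

\begin{corollary}
There is a universal $c>0$ such that, for $0<\epsilon\le c\tau$, the number of samples needed to achieve MSE $\epsilon^2$ on $\mathcal C(S,\tau)$ is of order
\[
\frac{\tau^3}{\epsilon^2}+\min\Big\{\frac{\tau^2\sqrt S}{\epsilon},\ \frac{\tau^3}{\epsilon^2}\log\frac\tau\epsilon\Big\}.
\]
\end{corollary}
\begin{proof}
Put $z=n/\tau$ and let $b\ge2$. Then $\rho\le\tau^2/b$ exactly when $1/z+S/z^2\le1/b$ or $\log(e+z)/z\le1/b$. These conditions begin to hold at $z\asymp b+\sqrt{Sb}$ and at $z\asymp b\log b$, respectively. Take $b\asymp\tau^2/\epsilon^2$.
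\end{proof}

\subsection{Proof of Theorem~\ref{th:lower}}
In this proof and in Appendix~\ref{app:lower}, we redefine
\[
N:=\Big\lceil\frac{40n}\tau\Big\rceil,\qquad L:=\Big\lfloor\min\Big\{\frac S{80N},\ \frac{\log_2N}{200}\Big\}\Big\rfloor,\qquad p:=\min\Big\{1,\frac2\tau\Big\}.
\]
Considering $n<\tau$ and $n\ge\tau$ separately shows that $\rho\lesssim\tau^2(1+L)/N$. So it suffices to prove the lower bound $\tau^2/N$ in all cases, and the lower bound $\tau^2L/N$ when $L$ is at least a universal constant $L_0$.

\subsubsection{Step 1: Slowing Down a Fast Chain}
Let $P_0$ have stationary distribution $\pi$ and satisfy $P_0(x,y)\ge\frac34\pi(y)>0$. Put $P:=(1-p)I+pP_0$. Then $d(\tau)\le(1-3p/4)^\tau\le1/4$, so $P$ has mixing time at most $\tau$. Since $I-P=p(I-P_0)$, formula \eqref{eq:kappa} for $P$ becomes
\begin{equation}\label{eq:slow}
\frac p2\,\kappa=\Big(1-\frac p2\Big)\Var_\pi(f)+\sum_{t\ge1}\pi\big(f\,(P_0^tf-\bar f)\big).
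\end{equation}
A path of $P$ is obtained from a path of $P_0$ by advancing with probability $p$ at each step. By Markov's inequality, $n$ states of the former require more than $N$ states of the latter with probability at most $np/N\le1/20$. Consequently,
\begin{quote}
$(*)$ if two laws of $f$ and $N$ states of $P_0$ are within total variation distance $0.1$, then the corresponding laws of $f$ and $n$ states of $P$ are within distance $0.15$.
\end{quote}

For the first lower bound, let $P_0$ draw independent Bernoulli$(b)$ states, and let $f(x)=x$. Take $b=1/4$ or $b=1/4+c/\sqrt N$. For a small universal $c$, the hypothesis of $(*)$ holds by Pinsker's inequality. By \eqref{eq:slow}, $\kappa=(2/p-1)b(1-b)$, and the two values differ by order $\tau/\sqrt N$. The two-point argument gives MSE $\gtrsim\tau^2/N$.

\subsubsection{Step 2: A Hidden Shift Register}
Assume now that $L\ge L_0$. Since $4^L\le N^{0.01}$, taking $L_0$ large makes $N$ large. Let $\calU:=\{-1,1\}^L$ be a set of \emph{labels}, and let $\chi_k(u):=u_k$. Let $\Pi$ be the kernel that draws a uniform label. Let $\mathsf{Sh}$ be the kernel that maps $u$ to $(\xi,u_1,\dots,u_{L-1})$, where $\xi$ is a fair sign. Put $Q:=\frac34\Pi+\frac14\mathsf{Sh}$. Then $Q$ is doubly stochastic and, with $\chi_0=\chi_{L+1}=0$,
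\begin{equation}\label{eq:Q}
Q^t-\Pi=4^{-t}(\mathsf{Sh}^t-\Pi),\qquad Q^L=\Pi,\qquad Q\chi_k=\tfrac14\chi_{k-1},\qquad Q^T\chi_k=\tfrac14\chi_{k+1}.
\end{equation}
We use $S_0:=80NL\le S$ states. Draw a labelling $x\mapsto\sigma_x$ uniformly among the surjections from $\{1,\dots,S_0\}$ to $\calU$, and let $M_u$ be the number of states with label $u$. Set
\[
P_0(x,y):=Q(\sigma_x,\sigma_y)/M_{\sigma_y},\qquad\pi(x):=2^{-L}/M_{\sigma_x}.
\]
This chain satisfies the conditions of Step 1. For a small universal constant $c_0\le1$, put
\[
a:=N^{-1/8},\qquad\eps:=\frac{c_0}{\sqrt{NL}},\qquad\varphi:=\frac\eps a\sum_{k=1}^L4^{k-1}\chi_k,\qquad\text{so that }\|\varphi\|_\infty\le N^{-0.365}.
\]
Under hypothesis $h\in\{0,1\}$, and given $\sigma$, draw independent signs $f_1(x)$ and $f_2(x)$ for all $x$, with means $a\chi_1(\sigma_x)$ and $h\varphi(\sigma_x)$. Let $f:=(f_1+f_2)/2$.

The sign $f_1$ carries a weak signal about the newest bit of the register. When $h=1$, the sign $f_2$ responds to the older bits, with weights that offset their decay. This creates an autocovariance of order $\eps$ at each of $L-1$ lags. A state is repeated only about once in $80L$ steps, and the first lemma below shows that this is too rare to expose the register.

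\begin{lemma}\label{lem:TV}
Let $X=(X_0,\dots,X_{N-1})$ be a stationary path of $P_0$. If $c_0$ is small enough and $L_0$ is large enough, the laws of $(X,f_1,f_2)$ under the two hypotheses are within total variation distance $0.1$.
\end{lemma}

\begin{lemma}\label{lem:sep}
Fix $c_0$, and let $\Psi:=\frac p2\kappa-\frac12(1-\frac p2)$, where $\kappa$ is computed for $P$. If $L_0$ is large enough, then $\Psi\le L\eps/32$ with probability at least $0.9$ when $h=0$, and $\Psi\ge5L\eps/32$ with probability at least $0.9$ when $h=1$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:lower}. An estimator of $\kappa$ gives an estimator $\hat\Psi$ of $\Psi$, and comparing $\hat\Psi$ with $3L\eps/32$ gives a test of $h$. By Lemma~\ref{lem:TV} and $(*)$, the two error probabilities of this test sum to at least $0.85$. By Lemma~\ref{lem:sep}, the event $|\hat\Psi-\Psi|\ge L\eps/16$ then has probability at least $0.3$ under one of the hypotheses. The average MSE of $\hat\kappa$ under that hypothesis is $\gtrsim(L\eps/p)^2\gtrsim\tau^2L/N$.\qed

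\section{Conclusions and Future Work}
The minimax MSE for the asymptotic variance of a finite Markov chain is of order $\rho(n,S,\tau)$, and one recursive estimator attains it without knowing $n$ or $\tau$. The logarithm in the error of lag window estimators can be removed entirely exactly when the number of states is at most of the order of the effective sample size. We leave the following questions open.
\begin{itemize}
\item Can the same rate be attained while storing only $O(S)$ numbers?
\item The chains that force the logarithm in Theorem~\ref{th:lower} are not reversible. We have not determined the dependence on $S$ within the class of reversible chains.
\item With linear function approximation, as in \cite[Section 3]{APM}, what is the optimal dependence on the number of features?
\end{itemize}

\appendix

\section{Details of the Proof of Theorem~\ref{th:known}}\label{app:upper}
In this appendix the implied constants do not depend on $\ell$.

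\subsection{The Transfer Weights}
\begin{lemma}\label{lem:weights}
Fix $1\le j\le J$. Write $M=N_j$, $\Lambda=\Lambda_j$, $\omega=\omega_j$, $\mu(x):=M\pi(x)$ and $v(x):=\mu(x)(1+\mu(x))\,\E\omega(x)^2$. Then
\[
\pi(v)\lesssim\Lambda,\qquad\max_xv(x)\lesssim\Lambda^2,\qquad\E\big(\pi(\mu\omega)-1\big)^2\lesssim\Lambda^2/M.
\]
\end{lemma}
\begin{proof}
We drop the index $j$. Each count $C^{(r)}(x)$ has mean $\mu(x)$ and, by Lemma~\ref{lem:mix}(a), variance $O(\mu(x))$. So it is below $\mu(x)/2$ with probability $O(1/\mu(x))$. The four counts in $w$ are independent and $w\le1$. Hence
\begin{equation}\label{eq:wmom}
\E w(x)^4\lesssim(1+\mu(x))^{-4},\qquad\E w(x)^2\lesssim(1+\mu(x))^{-2},\qquad\E C^{(r)}(x)^2\lesssim\mu(x)(1+\mu(x)).
\end{equation}
Let $q:=\pi(\mu w)=M\sum_x\pi(x)^2w(x)$. Since $\sum_x1/w(x)\le S+4M$, the Cauchy--Schwarz inequality gives $q\ge M/(S+4M)\ge1/(4\Lambda)$. Let $\tilde q$ be the first entry of the maximum in \eqref{eq:omega}; then $|\hat q-q|\le|\tilde q-q|$. Now $\tilde q$ is the average of $wC^{(5)}$ along the sixth segment, and $\pi(wC^{(5)})$ is the average of $\mu w$ along the fifth. Two applications of Lemma~\ref{lem:mix}(a), followed by \eqref{eq:wmom}, give
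\begin{equation}\label{eq:qhat}
\E(\hat q-q)^2\lesssim\frac1M\,\E\,\pi\big((wC^{(5)})^2+\mu^2w^2\big)\lesssim\frac1M .
\end{equation}
Since $\pi(\mu\omega)=q/\hat q$ and $\hat q\ge1/(4\Lambda)$, this proves the third claim.

For the other two, let $\beta(x):=\mu(x)/(1+\mu(x))$ and $\bar\beta:=\pi(\beta)\le1$. The Cauchy--Schwarz inequality gives both $\bar\beta\ge M/(S+M)=1/\Lambda$ and
\[
\bar\beta^2\le qZ,\qquad\text{where }Z:=\frac1M\sum_x\frac{\beta(x)^2}{w(x)} .
\]
We have $\E Z=M^{-1}\sum_x\beta(x)^2(1+4\mu(x))\le4\bar\beta$. Also, $Z$ is a constant plus the averages of $\beta^2$ along four segments, so $\Var Z\lesssim1/M$. By Chebyshev's inequality and \eqref{eq:qhat}, we have $Z\le5\bar\beta$ and $|\hat q-q|\le\bar\beta/10$ outside an event of probability $O(\Lambda^2/M)$. These two inequalities imply $\hat q\ge\bar\beta/10$. On the exceptional event we use $\hat q\ge1/(4\Lambda)$ and the Cauchy--Schwarz inequality. As $M\ge\Lambda^6$,
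\[
\E\omega(x)^2\lesssim\frac{\E w(x)^2}{\bar\beta^2}+\Lambda^2\big(\E w(x)^4\big)^{1/2}\frac{\Lambda}{\sqrt M}\lesssim\frac1{(1+\mu(x))^2\,\bar\beta^2}.
\]
Thus $v\lesssim\beta/\bar\beta^2$, and the first two claims follow from $\bar\beta\ge1/\Lambda$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:energy}}
For $j<J$, the \emph{closing balance} of a cell of level $j$ is the amount that it passes to $A_{j+1}$. Let $R_j$ be the sum of the second moments of these balances. Put $R_{-1}:=0$ and $\calE_j:=G_j+R_{j-1}$. We show that
\begin{equation}\label{eq:claims}
H_j\lesssim\calE_j,\qquad\sum_{i,t}\E A_j(i,t)^2\lesssim m_j\calE_j,\qquad\sum_{i,t}\E B_j(i,t)^2\lesssim m_jH_j,\qquad\calE_{j+1}\lesssim H_j/\ell\quad(j<J).
\end{equation}
For a large universal $\ell$, these give $\calE_{j+1}\le\calE_j/16$. Since $\calE_0=\pi(f^2)/N\le1/N$, the lemma follows.

\medskip\noindent\textbf{Collected weight.}
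On carrier $j$, the content of $A_j$ is a sum of $r\le m_j$ consecutive terms $g_j(Y_t)-\bar g_j$. The table $g_j$, the segment defining $C_j$, and carrier $j$ are independent. By Lemma~\ref{lem:mix}(a), the second moment of this sum is at most a constant times
\[
r\,\E\pi(g_j^2)+r^2\,\E\big(\bar g_j-\pi(g_j)\big)^2\lesssim\Big(r+\frac{r^2}{N_j}\Big)\E\pi(g_j^2)\lesssim\frac{m_jG_j}{N_j}.
\]
There are at most $2N_j/m_j$ complete cells on this carrier. On a carrier $i<j$, the register $A_j$ receives four closing balances of level $j-1$ in each cell. So its square is at most four times the sum of their squares. Each opening weight is the total collected in the preceding cell. Summing over cells, and over times, proves the first two claims in \eqref{eq:claims}.

\medskip\noindent\textbf{Balances.}
At level $J$ the balance equals the opening weight, and the third claim is immediate. Fix $j<J$ and put $k=k_j$. Use the notation of Lemma~\ref{lem:weights} for level $j+1$, and write $C=C_{j+1}$. By that lemma and \eqref{eq:params},
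\begin{equation}\label{eq:small}
\frac{\pi(v)}k+\frac{\max_xv(x)}{k^2}\lesssim\frac1\ell .
\end{equation}
The carriers and the opening weights of level $j$ are jointly independent of the auxiliary segments of level $j+1$. Regard $u(x):=\omega(x)C(x)$ as an element of the Hilbert space of square integrable functions of these auxiliary segments. By \eqref{eq:wmom}, $\|u(x)\|^2\lesssim v(x)$. The variable $\pi(u)$ is the average of $\mu\omega$ along the seventh segment, so
\[
\E\big(\pi(u)-1\big)^2\lesssim\E\big(\pi(\mu\omega)-1\big)^2+\frac{\pi(v)}M\lesssim\frac{\Lambda^2}M\le\frac1\ell .
\]
Consider a cell with opening weight $W$, whose checkpoints are at states $Z_1,\dots,Z_k$. After $r\le k$ checkpoints its balance is
\[
W\Big(1-\frac rk\,\pi(u)-\frac1k\sum_{s=1}^r\big(u(Z_s)-\pi(u)\big)\Big).
\]
Condition on the auxiliary segments of levels at most $j$, and on the carriers up to the time when $W$ is set. This fixes $W$ and does not change the law of $u$. By Lemma~\ref{lem:mix}(b) and \eqref{eq:small}, the last term in the bracket has conditional second moment $O(1/\ell)$. So the bracket has conditional second moment $O(1)$ for every $r$, and $O(1/\ell)$ for $r=k$. This proves the third claim, and also $R_j\lesssim H_j/\ell$.

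\medskip\noindent\textbf{The next table.}
It remains to show that $G_{j+1}\lesssim H_j/\ell$. List the checkpoints $s$ of level $j$ on all carriers in chronological order. There are at most $4N/2^j=8M$ of them. Let $Z_s$ be the state at $s$, and let $d_s=W/k$, where $W$ is the opening weight of its cell. Then
\[
g_{j+1}(x)=\omega(x)D(x),\qquad D(x):=\sum_sd_s\ind\{Z_s=x\},
\]
and $D$ is independent of $\omega$.

The weight $d_s$ may be correlated with earlier visits to $x$, so we count later visits. Let $r_s$ be the number of later checkpoints in the list at which the state is $Z_s$. Put $\lambda:=1+\mu(x)$. Among the checkpoints with $Z_s=x$, the numbers $r_s$ are distinct. Since $\sum_{r\ge0}(\lambda+r)^{-2}\le2/\lambda$, the Cauchy--Schwarz inequality gives
\[
D(x)^2\le\frac2\lambda\sum_s(\lambda+r_s)^2d_s^2\,\ind\{Z_s=x\}.
\]
Condition on all data up to $s$, which determine $d_s$, and suppose that $Z_s=x$. The number of later visits on the current carrier has second moment $O(\lambda^2)$, by Lemma~\ref{lem:mix}(b) for the indicator of $x$. The later carriers are independent and stationary, so the number of visits on them has mean at most $8\mu(x)$ and variance $O(\mu(x))$. Hence $(\lambda+r_s)^2$ has conditional mean $O(\lambda^2)$, and
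\[
\E D(x)^2\lesssim(1+\mu(x))\sum_s\E\big[d_s^2\ind\{Z_s=x\}\big].
\]
Therefore
\[
G_{j+1}=\sum_x\mu(x)\,\E\omega(x)^2\,\E D(x)^2\lesssim\sum_s\E\big[d_s^2\,v(Z_s)\big]\le H_j\,\frac{k\pi(v)+\max_xv(x)}{k^2}\lesssim\frac{H_j}\ell .
\]
The last two steps use Lemma~\ref{lem:mix}(c) in each cell, and \eqref{eq:small}.\qed

\section{Proofs for Results in Section~\ref{sec:adapt}}
From \eqref{eq:rho}, the function $\rho$ is nonincreasing in $n$ and nondecreasing in $\tau$. For $c\ge1$,
\begin{equation}\label{eq:scale}
\rho(n/c,S,\tau)\le c^2\rho(n,S,\tau),\qquad\rho(n,S,c\tau)\le c^4\rho(n,S,\tau).
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}}\label{app:main}
The case $n=1$ follows from $\kappa\le8\tmix$. For $n\ge2$, the last completed epoch has length at least $n/4$. By \eqref{eq:scale}, it therefore suffices to analyze the procedure with a given run length $n$, from an arbitrary initial state. Call its output $K$.

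Suppose that $\tmix$ exceeds the largest $\tau$ in the grid, so that $\tmix>n/2$. For that $\tau$ we have $K_\tau=0$, and hence $|K|\le\tau$. Thus $(K-\kappa)^2\lesssim\tmix^2\lesssim\rho(n,S,\tmix)$.

Otherwise, let $\tau_0<2\tmix$ be the smallest grid point that is at least $\tmix$. Fix a grid point $\tau\ge\tau_0$. By Theorem~\ref{th:known} and \eqref{eq:scale}, each of the eleven outputs has MSE at most $s_\tau^2\asymp(\tmix/\tau)\rho_\tau$, conditionally on the earlier parts. (For $n<11$ the outputs are $0$, and this bound is trivial.) The median errs by more than $ys_\tau$ only if six of the outputs do. By Chebyshev's inequality, this has probability at most $\binom{11}6y^{-12}$. It follows that
\[
\E|K_\tau-\kappa|^{10}\lesssim(\tau_0/\tau)^5\rho_\tau^5 .
\]
The projection of a point $z$ onto an interval $\mathcal I$ is within $\max\{|z-\kappa|,\operatorname{dist}(\kappa,\mathcal I)\}$ of $\kappa$. After step $\tau_0$, the running value lies in the interval around $K_{\tau_0}$. Hence
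\[
|K-\kappa|\le|K_{\tau_0}-\kappa|+\sqrt{\rho_{\tau_0}}+\max_{\tau>\tau_0}\big(|K_\tau-\kappa|-\sqrt{\rho_\tau}\big)_+ .
\]
Using $(x-y)_+^2\le x^{10}/y^8$ for $x\ge0$ and $y>0$, and then \eqref{eq:scale}, we obtain
\[
\E(K-\kappa)^2\lesssim\rho_{\tau_0}+\sum_{\tau>\tau_0}(\tau_0/\tau)^5\rho_\tau\le\rho_{\tau_0}\Big(1+\sum_{\tau>\tau_0}\frac{\tau_0}\tau\Big)\lesssim\rho(n,S,\tmix),
\]
where the sums run over the grid.\qed

\subsection{Proof of Corollary~\ref{cor:compare}}\label{app:compare}
The form $\mathcal D(g):=\pi(g\,(I-P)g)$ does not change when a constant is added to $g$. Therefore
\[
\mathcal D(g)\ge\Delta_1\min_c\|g-c\ind\|_2^2\ge\tfrac12\Delta_1(\max g-\min g)^2 .
\]
Taking $g$ to be the indicator of a state with $\pi(x)\le1/S$ in the first inequality gives $\Delta_1\le1/(S-1)$.

Let $P':=(I+P)/2$. Let $g_t$ be the density of $(P')^t(x,\cdot)$ with respect to $\pi$, and put $y_t:=\Var_\pi(g_t)$. Then $y_t\le\max g_t-1\le\max g_t-\min g_t$. Also $g_{t+1}=(g_t+P^*g_t)/2$, where the adjoint $P^*$ is a contraction of $L^2(\pi)$. Hence
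\[
y_{t+1}\le y_t-\tfrac12\mathcal D(g_t)\le y_t-\tfrac14\Delta_1y_t^2 .
\]
So $1/y_t$ grows by at least $\Delta_1/4$ per step, and $y_t\le4/(\Delta_1t)$. The total variation distance is at most $\sqrt{y_t}/2$. Thus $P'$ has mixing time at most $17/\Delta_1$.

By \eqref{eq:kappa}, the asymptotic variance under $P'$ is $2\kappa+\Var_\pi(f)$. Theorem~\ref{th:main} and \eqref{eq:sum} bound the MSE of $\tilde\kappa_n$ by a multiple of $\rho(n,S,17/\Delta_1)+1/(\Delta_1n)$. Finally, $\min\{1+S/z,\log(e+z)\}\lesssim\log(2S)$ for all $z>0$, as one sees by considering $z\ge S$ and $z<S$.\qed

\section{Details of the Proof of Theorem~\ref{th:lower}}\label{app:lower}
In this appendix the implied constants do not depend on $c_0$, and $N$ is large. The labels $U_t:=\sigma_{X_t}$ form a stationary chain with kernel $Q$, independent of $\sigma$. Given $\sigma$ and $U$, the states $X_t$ are independent, and $X_t$ is uniform among the states with label $U_t$.

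Let $n_u$ be the number of $t<N$ with $U_t=u$, and put $\delta:=N^{-1/4}$. Let $\calA$ be the event that every $M_u$ is within a factor $1\pm\delta$ of $2^{-L}S_0$, and every $n_u$ is within a factor $1\pm\delta$ of $2^{-L}N$. Then
\begin{equation}\label{eq:A}
\Prob(\calA^c)\lesssim\frac{4^L}{N\delta^2}\le N^{-0.49}.
\end{equation}
For the $n_u$, this follows from Chebyshev's inequality and Lemma~\ref{lem:mix}(a), since $Q$ has mixing time $1$. For the $M_u$, it follows from Chebyshev's inequality when the labels are independent, and conditioning on surjectivity only increases the probability of the required event.

\subsection{Proof of Lemma~\ref{lem:TV}}
We reduce the problem to a posterior mean at a single state, and compute that mean on a small tree.

\subsubsection{Step 1: The Neighbourhood of a Visit}
The \emph{window} of a time $t$ is the set of times $0\le s<N$ with $|s-t|\le2L$. Explore the path from a time $t_0$ as follows. Given $t_0,\dots,t_{i-1}$, let $I$ be the union of their windows. If $X_s=X_t$ for some $s\in I$ and $t\notin I$, record the lexicographically first such pair as $(s_i,t_i)$. The \emph{parent} of $i$ is the first index whose window contains $s_i$. The exploration stops after some number $r$ of steps, and the final set $I$ then contains every visit to each state $X_s$ with $s\in I$.

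Call the exploration \emph{good} if
\begin{itemize}
\item[(i)] $r\le\log_2N$;
\item[(ii)] $|t_i-t_j|>4L+1$ whenever $i\ne j$;
\item[(iii)] every equality $X_s=X_t$ with $s,t\in I$ follows by transitivity from the recorded ones.
\end{itemize}
We claim that, for each $t_0$,
\begin{equation}\label{eq:explore}
\E\big[|I|;\,\calA\big]\lesssim L,\qquad\Prob(\calA,\text{ not good})\lesssim L^2N^{-0.99}.
\end{equation}

Condition on $(\sigma,U)$ in $\calA$, and put $p_{st}:=\ind\{U_s=U_t\}/M_{U_s}$. Then
\[
p_{st}\le N^{-0.99},\qquad\sum_tp_{st}\le\frac{2N}{S_0}=\frac1{40L}.
\]
If a set of pairs $(s,t)$ forms a forest on the set of times, the probability that $X_s=X_t$ for all of them is $\prod p_{st}$. The recorded pairs form a forest, because each $t_i$ is new.

The first $k$ steps define a rooted tree of indices with $k$ edges. There are at most $4^k$ such trees up to isomorphism. Fix one, and order its vertices so that parents precede children. Sum $\prod_vp_{s_vt_v}$ over all choices of pairs with $s_v$ in the window of the parent of $v$, starting from the last vertex. Each vertex other than the root contributes a factor of at most $(4L+1)/(40L)\le1/8$. Hence $\Prob(r\ge k\mid\sigma,U)\le2^{-k}$. This gives the first part of \eqref{eq:explore}, and shows that (i) fails with probability at most $1/N$.

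Suppose that $r=k$ and (ii) fails. There are at most $(k+1)^2$ choices for the two offending vertices. For the later one, $t_v$ has at most $8L+3$ possible values, so its factor $1/8$ is replaced by $O(L^2N^{-0.99})$. If instead (iii) fails, one more pair can be added while keeping a forest. It has at most $(k+1)^2(4L+1)^2$ choices, and contributes a factor of at most $N^{-0.99}$. In both cases the probability is $O((k+1)^22^{-k}L^2N^{-0.99})$. Summing over $k$ proves \eqref{eq:explore}.

For a visited state $x$, explore from its first visit and put $B_x:=\{X_s:s\in I\}$. Call $x$ good if this exploration is good. For an unvisited state, put $B_x:=\{x\}$ and $I:=\emptyset$, and call $x$ good. Both $B_x$ and goodness are functions of $X$. For a good state, $|B_x|$ and $|I|$ are $O(\log^2N)$.

\subsubsection{Step 2: Correlations on the Tree}
Fix $X$, a good state $x$, and the labels outside $B:=B_x$. Let $\nu$ be the law of the labels in $B$ that is proportional to $\prod_tQ(\sigma_{X_t},\sigma_{X_{t+1}})$. We claim that
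\begin{equation}\label{eq:tree}
\E_\nu\varphi(\sigma_x)=0,\qquad\text{and}\qquad c_y:=a\,\E_\nu[\varphi(\sigma_x)\chi_1(\sigma_y)]\ \text{ satisfies }\ |c_y|\le\eps\ \text{ for all }y\in B.
\end{equation}
If $x$ is unvisited, then $\nu$ is uniform and this is immediate. Otherwise, by (ii) and (iii), the transitions inside the windows form a tree on $B$. Each window is a path made of two arms that leave its centre, and the centre of window $i$ is glued to the point $s_i$ of its parent. Every other transition that touches $B$ joins the end of an arm to a state outside $B$.

Consider a terminal piece of an arm with nothing glued to it beyond its first vertex. Summing over the labels beyond that vertex gives a constant in two cases. The first is that the piece has at least $L$ transitions, since $Q^L=\Pi$. The second is that it ends at time $0$ or $N-1$, since $Q$ is doubly stochastic. In particular, a window without children can be summed out. Repeating this, we remove all windows except the first one that contains $y$ and its ancestors. The path from $x$ to $y$ consists of one stretch in each remaining window, starting at its centre.

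Suppose that every stretch has fewer than $L$ transitions. Then all pieces of arms off this path can be summed out. The labels along the path form a Markov chain with uniform marginals, and each step has kernel $Q$ or $Q^T$. Taking $y=x$ shows that $\sigma_x$ is uniform, which gives the first claim. If the path has $m$ steps, \eqref{eq:Q} shows that $\E_\nu[\chi_1(\sigma_y)\mid\sigma_x]$ is either $0$ or $4^{-m}\chi_k(\sigma_x)$ for a single $k\le m+1$. The $\chi_k$ are orthonormal, so $|c_y|\le\eps4^{k-1-m}\le\eps$.

Otherwise, sum over the interior of the first stretch that has at least $L$ transitions. The result is constant, so the two sides of this stretch are independent under $\nu$. Then $\sigma_x$ and $\sigma_y$ are independent, and $c_y=0$. This proves \eqref{eq:tree}.

\subsubsection{Step 3: Bounding the Divergence}
Let $\Prob_h$ be the law of $(X,f_1,f_2)$ under hypothesis $h$. All expectations below are under $h=1$. Define
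\[
m(x):=\E\big[\varphi(\sigma_x)\ \big|\ X,\ f_1,\ (f_2(y))_{y\ne x},\ (\sigma_y)_{y\notin B_x}\big].
\]
This is also the conditional mean of $f_2(x)$ given the same variables. The pair $(X,f_1)$ has the same law under both hypotheses, and under $h=0$ the vector $f_2$ is uniform and independent of it. A sign with mean $m$ has Kullback--Leibler divergence at most $m^2$ from a fair sign. The chain rule and Jensen's inequality therefore give
\begin{equation}\label{eq:KL}
\mathrm{KL}(\Prob_1\|\Prob_0)\le\sum_x\E\,m(x)^2 .
\end{equation}

Suppose that $\calA$ holds and $x$ is good, and write $B=B_x$. Relabelling $B$ changes the vectors $(M_u)$ and $(n_u)$ by $O(\log^2N)$ in $\ell_1$ norm. So the labelling stays surjective, and all these counts stay within a factor $1\pm2\delta$ of their central values. The conditional law that defines $m(x)$ has density with respect to $\nu$ proportional to
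\begin{equation}\label{eq:density}
\prod_{y\in B}\big(1+af_1(y)\chi_1(\sigma_y)\big)\prod_{y\in B\setminus\{x\}}\big(1+f_2(y)\varphi(\sigma_y)\big)\prod_uM_u^{-n_u}.
\end{equation}
Since $\sum_un_u=N$ and $\sum_uM_u=S_0$, the logarithm of the last product equals, up to an additive constant,
\[
-\sum_u\Big(n_u\log\frac{M_u}{2^{-L}S_0}-\frac N{S_0}M_u\Big).
\]
Its partial derivatives in $n_u$ and $M_u$ are $O(\delta)$ in the range just described. So the last product is constant over relabellings, up to a factor $1+O(\delta\log^2N)$. Recall that $a^2=\delta=N^{-1/4}$ and $\|\varphi\|_\infty\le N^{-0.365}$. It follows that \eqref{eq:density} is proportional to
\[
1+a\sum_{y\in B}f_1(y)\chi_1(\sigma_y)+O(N^{-1/4}\log^4N),
\]
and this expression is at least $1/2$. By \eqref{eq:tree},
\[
|m(x)|\le2\Big|\sum_{y\in B}c_yf_1(y)\Big|+O(N^{-0.6}).
\]
Given $(\sigma,X)$, the $c_y$ are fixed, and the $f_1(y)$ are independent signs with means $\pm a$. So the sum has conditional second moment at most $\eps^2(|B|+a^2|B|^2)\le2\eps^2|B|$.

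When $\calA$ fails or $x$ is not good, we use $m(x)^2\le N^{-0.73}$. Sums over visited states are bounded by sums over all $N$ starting times $t_0$. Combining \eqref{eq:A}, \eqref{eq:explore} and \eqref{eq:KL},
\[
\mathrm{KL}(\Prob_1\|\Prob_0)\lesssim\eps^2(S_0+NL)+S_0N^{-1.2}+N^{-0.73}\big(S_0N^{-0.49}+L^2N^{0.01}\big)\lesssim c_0^2+N^{-0.1}.
\]
The divergence is thus at most $1/50$ for small $c_0$ and large $L_0$. Pinsker's inequality completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:sep}}
Let $F(u)$ be the average of $f$ over the states with label $u$. Inner products and norms below are in $L^2$ of the uniform law on $\calU$. Put $T:=\sum_{t\ge1}(Q^t-\Pi)$, which has norm at most $1/3$ by \eqref{eq:Q}. By \eqref{eq:slow},
\[
\Psi=\Big(1-\frac p2\Big)\Big(\Var_\pi(f)-\frac12\Big)+\langle F,TF\rangle .
\]
Given $\sigma$, the mean of $F$ is $\bar F:=(a\chi_1+h\varphi)/2$. By \eqref{eq:Q}, we have $T\chi_1=0$, $\langle a\chi_1,T\varphi\rangle=(L-1)\eps$ and $\langle\varphi,T\varphi\rangle\ge0$. So $\gamma_h:=\langle\bar F,T\bar F\rangle$ satisfies $\gamma_0=0$ and, for $L\ge4$,
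\[
\gamma_1\ge(L-1)\eps/4\ge6L\eps/32 .
\]

Condition on a labelling whose counts $M_u$ satisfy the bounds in $\calA$. Then $\E\|F-\bar F\|^2\le\max_u1/M_u\le N^{-0.99}$ and $\|\bar F\|\le a$. Hence
\[
\E\big|\langle F,TF\rangle-\gamma_h\big|\lesssim aN^{-0.495}+N^{-0.99}\lesssim(NL)^{-1/2}.
\]
Next, $\Var_\pi(f)-\frac12=\frac12\pi(f_1f_2)-\pi(f)^2$. The variables $\pi(f_1f_2)$ and $\pi(f)$ have means $h\eps$ and $0$, and variances at most $\max_x\pi(x)\le2/S_0$. Altogether,
\[
\E|\Psi-\gamma_h|\lesssim(NL)^{-1/2}=\eps/c_0 .
\]
By Markov's inequality and \eqref{eq:A}, the event $|\Psi-\gamma_h|>L\eps/32$ has probability $O(1/(c_0L)+N^{-0.49})$. This is below $0.1$ for large $L_0$.\qed

\section{Auxiliary Technical Lemma}
\begin{lemma}\label{lem:mix}
Let $Z_0,Z_1,\dots$ be a Markov chain with kernel $P^s$, where $s\ge\tmix$. Let $u$ be a function on the states with values in a real Hilbert space, and put $\Sigma_k:=\sum_{i=1}^k(u(Z_i)-\pi(u))$.
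\begin{itemize}
\item[(a)] If the chain is stationary, then $\E\|\Sigma_k\|^2\lesssim k\,\pi(\|u\|^2)$.
\item[(b)] From any initial state, $\E\|\Sigma_k\|^2\lesssim k\,\pi(\|u\|^2)+\max_x\|u(x)\|^2$.
\item[(c)] If $u$ is real and nonnegative, then from any initial state, $\E\sum_{i=1}^ku(Z_i)\le k\,\pi(u)+\max_xu(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:mix}, the operator $g\mapsto P^{si}g-\pi(g)$ has norm at most $2\cdot2^{-i}$ on $L^\infty(\pi)$. It has norm at most $2$ on $L^1(\pi)$. By interpolation, its norm on $L^2(\pi)$ is at most $2\cdot2^{-i/2}$. Summing the covariances proves (a) for real $u$, and summing over an orthonormal basis proves it in general.

For (b), couple the chain with a stationary copy. By \eqref{eq:mix}, this can be done so that the two meet with probability at least $1/2$ at each step and then stay together. The meeting time $\zeta$ has bounded second moment, and the two sums differ by at most $2\zeta\max_x\|u(x)\|$ in norm. Now apply (a).

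For (c), sum the inequality $\E u(Z_i)\le\pi(u)+2^{-i}\max_xu(x)$ over $1\le i\le k$.
\end{proof}

\end{document}
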